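\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\Large\bf\noindent An elementary count of real zeros of Hecke cusp forms\par}
\vskip 0.5cm
\centerline{\begin{minipage}{4.2in}
{\small {\bf Abstract.}\quad We give a short proof of the theorem of Ghosh and
Sarnak on the real zeros of a holomorphic Hecke cusp form of large weight $k$,
in the sharper form due to Matom\"aki: there are
$\gg_\epsilon k^{\frac14-\epsilon}$ of them. The proof uses the Hecke
relations and Chebyshev's bound for primes. It also yields this many zeros on
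the line $\Re(z)=\frac12$ alone.}
\end{minipage}}
\vskip 0.5cm
\hrule

\section{Introduction.}

Let $f$ be a holomorphic Hecke cusp form of even weight $k$ for
$\Gamma=PSL(2,\mathbb{Z})$, and write
\[
f(z)=\sum_{n=1}^{\infty}\lambda(n)n^{\kappa}e^{2\pi inz},
\qquad \kappa=\frac{k-1}{2},\qquad \lambda(1)=1 .
\]
It has $\frac{k}{12}+O(1)$ zeros on $\mathfrak{X}=\Gamma\backslash\mathcal{H}$,
and we denote them, with multiplicities, by $\Z(f)$. While the zeros of an
Eisenstein series in the standard fundamental domain are confined to the unit
circle \cite{RS}, the work of Rudnick \cite{Ru} and of Holowinsky and
Soundararajan \cite{HS} shows that $\Z(f)$ equidistributes as $k\to\infty$.
Ghosh and Sarnak \cite{GS} discovered that many zeros nevertheless lie exactly
on the segments
\begin{gather*}
\delta_1=\{iy: y\geq1\},\qquad
\delta_2=\{\tfrac12+iy: y\geq\tfrac{\sqrt3}{2}\},\\
\delta_3=\{e^{i\theta}:\tfrac{\pi}{3}\leq\theta\leq\tfrac{\pi}{2}\}.
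\end{gather*}
They called these zeros real, and their main theorem is that their number
$N_{real}(f)$ is $\gg_\epsilon k^{\frac14-\frac1{80}-\epsilon}$. The proof
depends on Jia's theorem \cite{Ji} that almost all intervals
$[x,x+x^{\frac1{20}+\epsilon}]$ contain primes. Matom\"aki \cite{Ma} later
removed the $\frac1{80}$ by proving new results on sieving short intervals.
Our purpose is to obtain the sharper bound with neither of these tools.
Throughout, $k$ is larger than a suitable absolute constant.

\begin{thm}\label{One}
For every $\epsilon>0$ and every Hecke cusp form $f$ of weight $k$,
\[
N_{real}(f)\gg_\epsilon k^{\frac14-\epsilon}.
\]
\end{thm}

As in \cite{GS}, the zeros are found in the Siegel sets
$\F_Y=\{z\in\mathfrak{X}:\Im(z)\geq Y\}$ with
\begin{equation}\label{range}
\sqrt{k\log k}\leq Y<\frac{k}{100}.
\end{equation}
Theorem \ref{One} is obtained by putting $Y=\sqrt{k\log k}$ in part (ii) of
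the next statement. This is Theorem 1.2 of \cite{GS}, with Matom\"aki's
exponent $\frac12$ in place of $\frac12-\frac1{40}$.

\begin{thm}\label{Two}
Let $\epsilon>0$ and let $Y$ satisfy \eqref{range}. Then
\begin{itemize}
\item[(i)] $\displaystyle \frac kY\ll|\Z(f)\cap\F_Y|\ll\frac kY$, with
absolute constants;
\item[(ii)] $\displaystyle |\Z(f)\cap\F_Y\cap(\delta_1\cup\delta_2)|
\gg_\epsilon\Big(\frac kY\Big)^{\frac12-\epsilon}$.
\end{itemize}
\end{thm}

Any fixed positive multiple of $\sqrt{k\log k}$ can serve as the lower limit
in \eqref{range} (see Remark \ref{Jensen}). Much better bounds than (ii) are
known for almost all $f$, and for every $f$ under the generalized Lindel\"of
hypothesis (see \cite{Ma} and \cite{LMR}).

For the two vertical lines taken separately, Ghosh and Sarnak found
$\gg\log k$ zeros on each. Matom\"aki raised this to $k^{\frac1{300}}$ on
$\delta_1$ and $k^{\frac18-\epsilon}$ on $\delta_2$ (see \cite{Oz} for a
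recent summary). We do not treat $\delta_1$ by itself. On $\delta_2$, a short
supplement to our argument gives the following, which appears to be new.

\begin{thm}\label{Three}
Let $\epsilon>0$. If $Y$ satisfies \eqref{range} and $k/Y$ is sufficiently
large, then
\[
|\Z(f)\cap\F_Y\cap\delta_2|\gg_\epsilon\Big(\frac kY\Big)^{\frac12-\epsilon}.
\]
In particular $|\Z(f)\cap\delta_2|\gg_\epsilon k^{\frac14-\epsilon}$.
\end{thm}

We close with a sketch of the proof and of what it owes to \cite{GS}. At height
$\kappa/2\pi l$ the form is close to the $l$-th term of its Fourier series.
Hence two integers of opposite parity at which $\lambda$ is not small give a
real zero between the corresponding heights. Such integers can be made from
primes, squares of primes and powers of $2$, since $\lambda(p)$ and
$\lambda(p^2)$ are never both small. All of this is due to Ghosh and Sarnak.
Closest to our argument is the remark ending their Section 4. There they take
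one prime from each of three short intervals $\mathcal I$, $a\mathcal I$,
$a^2\mathcal I$, with $a$ a specially chosen power of $2$, and apply the
pigeonhole principle.

It is the need for primes in intervals with prescribed ratios that brings in
Jia's theorem. Our new step is to leave the ratios free. We look at
$\asymp\epsilon\log n$ of the dilates $2^j[n,n+1)$ and ask only that some five
of them contain a prime. A first moment count shows that this happens for many
$n$ (Lemma \ref{digits}). We then have no control over which powers of $2$
occur, but none is needed, because $\lambda(2^a)$, $\lambda(2^b)$ and
$\lambda(2^{a+b})$ cannot all be small (Lemma \ref{powers}). In addition, a
geometric series replaces the steepest descent analysis of \cite{GS}, and the
trivial bound for $\lambda(n)$ replaces Deligne's.

Besides textbook Hecke theory and complex analysis, we quote only two facts.
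One is Euler's theorem that $\prod_p(1-\frac1p)=0$. The other is Chebyshev's
theorem \cite{Ch} that $[x,2x)$ contains $\gg x/\log x$ primes for large $x$.
The proof of Theorem \ref{One} is complete at the end of Section 4.2.

\section{Basic inequalities.}

Recall from \cite[Ch.~VII]{Se} that $\lambda$ is real and multiplicative, and
that for $p$ prime and $a\geq1$
\begin{equation}\label{hecke}
\lambda(p^{a+1})=\lambda(p)\lambda(p^a)-\lambda(p^{a-1}).
\end{equation}
The classical trivial bound is obtained as follows. The function
$G(z)=\Im(z)^{k/2}|f(z)|$ is bounded, and the equation
$T_nf=\lambda(n)n^\kappa f$ gives
\[
|\lambda(n)|\,G(z)\leq n^{-\frac12}\sum_{ad=n}\ \sum_{0\leq b<d}
G\Big(\frac{az+b}{d}\Big).
\]
Taking the supremum over $z$, and noting that $n$ has at most $2\sqrt n$
divisors, we get
\begin{equation}\label{trivial}
|\lambda(n)|\leq n^{-\frac12}\sum_{d|n}d\leq 2n .
\end{equation}
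In the other direction we have

\begin{lem}\label{powers}
For every prime $p$ and all integers $a,b\geq0$,
\begin{gather}
|\lambda(p^a)|+|\lambda(p^{a+1})|\geq1,\label{pair}\\
|\lambda(p^a)|+|\lambda(p^b)|+|\lambda(p^{a+b})|\geq1.\label{triple}
\end{gather}
\end{lem}

\begin{proof}
If $|\lambda(p)|\geq2$, then \eqref{hecke} shows by induction that
$|\lambda(p^a)|$ is nondecreasing in $a$, and so is at least $1$. Otherwise
$\lambda(p)=2\cos\theta$ with $0<\theta<\pi$, and \eqref{hecke} gives
\begin{equation}\label{sine}
\lambda(p^a)=\frac{\sin((a+1)\theta)}{\sin\theta}.
\end{equation}
Now apply $|\sin(x\pm y)|\leq|\sin x|+|\sin y|$ to the identities
\[
\theta=(a+2)\theta-(a+1)\theta,\qquad
\theta=(a+1)\theta+(b+1)\theta-(a+b+1)\theta. \qedhere
\]
\end{proof}

\section{Approximation by one term.}

For real $t>0$ put $y_t=\frac{\kappa}{2\pi t}$. Given $Y$ as in
\eqref{range}, put $L=\frac{\kappa}{2\pi Y}$, so that $y_t\geq Y$ exactly when
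$t\leq L$. Then
\begin{equation}\label{L}
L\asymp\frac kY,\qquad 4<L\leq\frac1{4\pi}\sqrt{\frac{k}{\log k}} .
\end{equation}
The following is a version of \cite[Theorem 3.1]{GS}.

\begin{prop}\label{approx}
Uniformly for integers $1\leq l\leq4L$ and real $x$,
\[
(e/l)^{\kappa}f(x+iy_l)=\lambda(l)e^{2\pi ilx}+O(k^{-\frac12}).
\]
\end{prop}

\begin{proof}
With $g(u)=u-\log(1+u)$, the left side equals
\[
\sum_{n=1}^\infty\lambda(n)e^{2\pi inx}
\exp\Big(-\kappa\, g\Big(\frac{n-l}{l}\Big)\Big).
\]
Integrating $g'(u)=\frac{u}{1+u}$ from $0$ gives
$g(u)\geq\frac14|u|\min(|u|,1)$ for $u>-1$. So for $n\neq l$ we have, by
\eqref{L},
\[
\kappa\, g\Big(\frac{n-l}{l}\Big)\geq\frac{\kappa|n-l|}{4l^2}
\geq\frac{\pi^2(k-1)}{8k}\,|n-l|\log k\geq|n-l|\log k .
\]
By \eqref{trivial}, these terms contribute at most
$4\sum_{h\geq1}(l+h)k^{-h}\ll l/k\leq k^{-\frac12}$.
\end{proof}

Call a positive integer $l$ \emph{good} if $|\lambda(l)|\geq\frac16$. For good
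$l\leq4L$, the proposition shows that the real numbers $f(iy_l)$ and
$f(\frac12+iy_l)$ satisfy
\begin{equation}\label{signs}
\operatorname{sgn}f(iy_l)=\operatorname{sgn}\lambda(l),\qquad
\operatorname{sgn}f(\tfrac12+iy_l)=(-1)^l\operatorname{sgn}\lambda(l).
\end{equation}

\begin{cor}\label{parity}
If $u,v\leq L$ are good and of opposite parity, then $f$ has a zero on
$\F_Y\cap(\delta_1\cup\delta_2)$ at a height $y_t$ with $t$ between $u$ and
$v$.
\end{cor}

\begin{proof}
By \eqref{signs}, the continuous real function
$t\mapsto f(iy_t)f(\frac12+iy_t)$ has sign $(-1)^u$ at $u$ and sign $(-1)^v$
at $v$.
\end{proof}

\section{Sign-changes of \mbox{\boldmath$f$}: lower bounds.}

\subsection{Primes with the same leading digits.}

For integers $n\geq1$ and $j\geq0$ let
\[
I(n,j)=[\,2^jn,\ 2^j(n+1)\,).
\]
Its integers are those obtained by appending $j$ binary digits to $n$. For any
integer $M\geq1$, the intervals $I(n,j)$ with $M\leq n<2M$ and $j$ fixed
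partition $[2^jM,2^{j+1}M)$. Hence they remain pairwise disjoint when $j$ also
varies.

\begin{lem}\label{digits}
Fix an integer $r\geq1$ and $0<\epsilon<1$. For every sufficiently large $X$
there is an integer $M$ such that at least $X^{1-\epsilon}$ integers
$n\in[M,2M)$ have the following property: for at least $r$ values of $j$, the
interval $I(n,j)$ lies in $[3,X]$ and contains a prime.
\end{lem}

\begin{proof}
Put $J=\lfloor\frac{\epsilon}{3}\log_2X\rfloor$ and
$M=\lfloor X/2^{2J+1}\rfloor$, so that $M\gg X^{1-2\epsilon/3}$. We use only
the intervals with $M\leq n<2M$ and $J<j\leq2J$, all of which lie in $[3,X]$.
Let $w(n,j)$ be the proportion of the $2^j$ integers of $I(n,j)$ that are
prime. Chebyshev's theorem for $[2^jM,2^{j+1}M)$ gives
$\sum_n w(n,j)\gg M/\log X$ for each $j$. Therefore
\begin{equation}\label{mass}
\sum_{n,j}w(n,j)\gg\frac{JM}{\log X}\gg_\epsilon M .
\end{equation}

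On the other hand, $\eta=\max_{n,j}w(n,j)$ tends to $0$ as $X\to\infty$.
Indeed, fix an integer $Q$. Once $M>Q$, our primes are coprime to $Q$, so
$\eta\leq\varphi(Q)/Q+\varphi(Q)2^{-J}$. By Euler's theorem, $\varphi(Q)/Q$
can be made as small as we please.

Let $R$ be the number of $n$ for which $w(n,j)>0$ for at least $r$ values of
$j$. The sum in \eqref{mass} has at most $rM+JR$ nonzero terms, whence
\[
\eta\,(rM+JR)\gg_\epsilon M .
\]
Since $\eta\to0$, this forces $R\geq M/J\geq X^{1-\epsilon}$ for large $X$.
\end{proof}

\subsection{Sign-changes on \mbox{\boldmath$\delta_1\cup\delta_2$}.}

By \eqref{pair}, we can choose for each prime $p$ an exponent
$\nu(p)\in\{1,2\}$ such that $|\lambda(p^{\nu(p)})|\geq\frac12$.

\begin{proof}[\bf Proof of Theorem \ref{Two}(ii)]
The good integers $1$ and $2^{\nu(2)}$ give one zero by Corollary
\ref{parity}. So we may assume that $\epsilon<1$ and that $L$ is large in
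terms of $\epsilon$.

Apply Lemma \ref{digits} with $r=5$ and $X=\sqrt L$, and let $n$ be one of the
integers it provides. Among the five primes, three have the same exponent
$\nu$. Say they lie in $I(n,j_1)$, $I(n,j_2)$ and $I(n,j_3)$, where
$j_1<j_2<j_3$. Use \eqref{triple} for the prime $2$, with $a=\nu(j_2-j_1)$ and
$b=\nu(j_3-j_2)$. It shows that for two of the three primes, say
$p\in I(n,j)$ and $p'\in I(n,j')$ with $j<j'$, we have
\[
|\lambda(2^{\nu(j'-j)})|\geq\tfrac13 .
\]
Put
\begin{equation}\label{uv}
u=(2^{j'-j}p)^\nu,\qquad v=(p')^\nu .
\end{equation}
The primes $p$ and $p'$ are odd, so $u$ is even, $v$ is odd,
$|\lambda(u)|\geq\frac13\cdot\frac12$ and $|\lambda(v)|\geq\frac12$. Both
$u^{1/\nu}$ and $v^{1/\nu}$ lie in $I(n,j')$, and in particular
$u,v\leq X^2=L$. Corollary \ref{parity} now gives a zero on
$\F_Y\cap(\delta_1\cup\delta_2)$ at a height $y_t$ with
$t^{1/\nu}\in I(n,j')$.

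Since the intervals are disjoint, $t$ and $\nu$ determine $n$. Thus each zero
arises from at most two values of $n$, and we have found at least
$\frac12X^{1-\epsilon}\gg(k/Y)^{\frac12-\epsilon}$ distinct zeros.
\end{proof}

This also proves Theorem \ref{One}.

\subsection{Sign-changes on \mbox{\boldmath$\delta_2$} alone.}

This subsection is used only for Theorem \ref{Three}. To place the zeros on
$\delta_2$ we need a substitute for \eqref{triple} that keeps track of signs.
Like \cite[Lemma 4.1]{GS}, it comes from the box principle applied to
multiples of the angle in \eqref{sine}.

\begin{lem}\label{signed}
Among any $81$ distinct integers there are two whose difference $d>0$
satisfies one of the following:
\begin{itemize}
\item[(A)] $\lambda(2^d)\geq\frac12$;
\item[(B)] $\lambda(2)$ and $\lambda(2^{d+1})$ have opposite signs, and both
have absolute value at least $\frac12$.
\end{itemize}
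\end{lem}

\begin{proof}
We shall find an even $d$, using only the recurrence \eqref{hecke}. Replacing
$\lambda(2^a)$ by $(-1)^a\lambda(2^a)$ preserves the recurrence and, for even
$d$, both conditions. So we may assume that $\lambda(2)\geq0$. If
$\lambda(2)\geq2$, then $\lambda(2^a)$ increases with $a$ and (A) holds for
every $d$.

Otherwise $\lambda(2)=2\cos\theta$ with $0<\theta\leq\frac\pi2$. Since
$81>5\cdot2\cdot8$, there are six of our integers $a_0<\dots<a_5$, of the same
parity, with $a_i\theta\equiv\psi_i\pmod{2\pi}$ and all the $\psi_i$ in one
interval of length $\frac\pi4$.

Suppose that $\psi=\psi_{i+1}-\psi_i\geq-\frac\theta2$ for some $i$, and take
$d=a_{i+1}-a_i$. Then
$\frac\theta2\leq\psi+\theta\leq\frac{3\pi}4\leq\pi-\frac\theta2$, so by
\eqref{sine}
\[
\lambda(2^d)=\frac{\sin(\psi+\theta)}{\sin\theta}
\geq\frac{\sin(\theta/2)}{\sin\theta}\geq\frac12 .
\]
If there is no such $i$, take $d=a_5-a_0$ and $\psi=\psi_5-\psi_0$, so that
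$-\frac\pi4\leq\psi<-\frac{5\theta}2$. Then $\theta<\frac{\pi}{10}$, whence
$\lambda(2)>1$, while
\[
\lambda(2^{d+1})=\frac{\sin(\psi+2\theta)}{\sin\theta}
\leq-\frac{\sin(\theta/2)}{\sin\theta}\leq-\frac12 . \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Three}]
We may assume that $\epsilon<1$. Apply Lemma \ref{digits} with $r=321$ and
$X=\sqrt{L/2}$. For each $n$ that it provides, $81$ of the $321$ primes have
the same exponent $\nu$ and the same sign of $\lambda(p^\nu)$. Apply Lemma
\ref{signed} to the corresponding integers $\nu j$. We obtain
$p\in I(n,j)$ and $p'\in I(n,j')$ such that $d=\nu(j'-j)>0$ satisfies (A) or
(B).

With $u$ and $v$ as in \eqref{uv}, let $(l,l')=(u,v)$ in case (A) and
$(l,l')=(2u,2v)$ in case (B). In both cases $l$ and $l'$ are good and at most
$2X^2=L$, and $(-1)^l\lambda(l)$ and $(-1)^{l'}\lambda(l')$ have opposite
signs. By \eqref{signs}, $f(\frac12+iy_t)=0$ for some $t$ between $l$ and
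$l'$. One of $t^{1/\nu}$ and $(t/2)^{1/\nu}$ lies in $I(n,j')$, so each zero
arises from at most four values of $n$. This gives at least
$\frac14X^{1-\epsilon}$ zeros on $\F_Y\cap\delta_2$.
\end{proof}

\section{Counting all the zeros in \mbox{\boldmath$\F_Y$}.}

Regard $f$ as a power series in $q=e^{2\pi iz}$, and let $N(y)$ be the number
of its zeros in $|q|\leq e^{-2\pi y}$. For $y>1$, this counts the zeros in
$\F_y$ together with the simple zero at the cusp.

\begin{proof}[\bf Proof of Theorem \ref{Two}(i)]
Let $l\leq4L$ be good. By Proposition \ref{approx}, on the circle
$|q|=e^{-2\pi y_l}$ the $l$-th term of the series is larger in modulus than
the sum of the others. Rouch\'e's theorem gives $N(y_l)=l$, as in
\cite[Theorem 5.1]{GS}.

Each of the intervals $(L/4,L]$ and $[L,4L)$ contains two consecutive powers
of $2$. By \eqref{pair}, they therefore contain good integers $l$ and $l'$
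respectively. Since $y_{l'}\leq Y\leq y_l$, we conclude that
\[
L/4<l\leq N(Y)\leq l'<4L .
\]
As $l\geq2$, the assertion holds whether or not the cusp is counted.
\end{proof}

\begin{rem}\label{Jensen}
Let $Y_0=\sqrt{k\log k}$ and fix $0<c<1$. Theorems \ref{Two} and \ref{Three}
remain true for $cY_0\leq Y\leq Y_0$, with constants depending also on $c$.
The lower bounds follow from $\F_{Y_0}\subset\F_Y$.

For the upper bound, take the good integer $l$ of the last proof at the height
$Y_0$, so that $y_l\geq Y_0$ and $lY\geq c\kappa/8\pi$. Put
$m(y)=\int_0^1\log|f(x+iy)|\,dx$. Proposition \ref{approx} gives
$m(y_l)\geq\kappa\log(l/e)-O(1)$. From \eqref{trivial} and
$n^\kappa e^{-nY}\leq(\frac{\kappa}{eY})^\kappa$ we get
$m(Y/2)\leq\kappa\log\frac{\kappa}{eY}+O(1)$. Hence, by Jensen's formula,
\begin{align*}
\pi YN(Y)\leq2\pi\int_{Y/2}^{y_l}N(y)\,dy&=m(Y/2)-m(y_l)\\
&\leq\kappa\log\frac{\kappa}{lY}+O(1)\ll_c k .
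\end{align*}
\end{rem}

\begin{thebibliography}{LMR}
\footnotesize

\bibitem[Ch]{Ch} P. L. Chebyshev, {\itshape M\'emoire sur les nombres
premiers}, J. Math. Pures Appl. {\bf 17} (1852), 366--390.

\bibitem[GS]{GS} A. Ghosh and P. Sarnak, {\itshape Real zeros of holomorphic
Hecke cusp forms}, J. Eur. Math. Soc. {\bf 14} (2012), 465--487. Our
references follow the numbering of arXiv:1103.3262.

\bibitem[HS]{HS} R. Holowinsky and K. Soundararajan, {\itshape Mass
equidistribution for Hecke eigenforms}, Annals of Math. {\bf 172} (2010),
1517--1528.

\bibitem[Ji]{Ji} C. Jia, {\itshape Almost all short intervals containing prime
numbers}, Acta Arith. {\bf 76} (1996), 21--84.

\bibitem[LMR]{LMR} S. Lester, K. Matom\"aki and M. Radziwi{\l}{\l},
{\itshape Small scale distribution of zeros and mass of modular forms},
J. Eur. Math. Soc. {\bf 20} (2018), 1595--1627.

\bibitem[Ma]{Ma} K. Matom\"aki, {\itshape Real zeros of holomorphic Hecke cusp
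forms and sieving short intervals}, J. Eur. Math. Soc. {\bf 18} (2016),
123--146.

\bibitem[Oz]{Oz} R. \"Ozkan, {\itshape On the expected number of real zeros of
random modular forms}, preprint, arXiv:2612.43914.

\bibitem[RS]{RS} F. K. C. Rankin and H. P. F. Swinnerton-Dyer, {\itshape On
the zeros of Eisenstein series}, Bull. London Math. Soc. {\bf 2} (1970),
169--170.

\bibitem[Ru]{Ru} Z. Rudnick, {\itshape On the asymptotic distribution of zeros
of modular forms}, Int. Math. Res. Not. (2005), no. 34, 2059--2074.

\bibitem[Se]{Se} J.-P. Serre, {\itshape A course in arithmetic}, Graduate
Texts in Mathematics 7, Springer-Verlag, 1973.

\end{thebibliography}
\end{document}
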